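\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\oi}{o^i}
\newcommand{\kexp}{\mathcal{K}_{\exp}}
\newcommand{\kexpp}{\mathcal{K}_{{\exp}{+}}}
\newcommand{\unary}{\mathcal{U}}
\newcommand{\rfin}{R^{<\infty}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[A Short Proof for Small Orbit Growth]{A Short Proof of the Classification of Structures with Small Orbit Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable structure belongs to $\kexpp$ if, for some $c$ and some $d<1$, its automorphism group has no more than $cn^{dn}$ orbits of injective $n$-tuples. Bodirsky and Bodor proved that these structures are exactly the finite covers of first-order reducts of unary structures, and exactly the first-order reducts of finite covers of unary structures. We give a short and elementary proof. It needs no theorem on primitive groups, no small index property, and no stability theory. Instead it uses one counting argument and one lemma on almost invariant sets, twice each. We also give short proofs of Thomas' conjecture for $\kexpp$ and of the classification of structures with exponential orbit growth.
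\end{abstract}

\maketitle

\section{Introduction}
The \emph{labelled orbit growth} of a permutation group $G$ on a countable set is the sequence $\oi_n(G)$ that counts the orbits of $G$ on $n$-tuples without repeated entries; see~\cite{Cam90} for background. For a structure $\fa$ we put $\oi_n(\fa):=\oi_n(\aut(\fa))$. Slow growth means a high degree of symmetry, so one expects that the structures of slow growth can be listed.

The basic examples are the \emph{unary structures}, that is, countable sets with finitely many unary relations. Their growth is at most exponential. Replacing the points of a unary structure by finite sets leads to its \emph{finite covers}, which can grow faster: an infinite perfect matching has growth $n^{(1/2+o(1))n}$. These covers still belong to the class $\kexpp$ of structures with $\oi_n(\fa)\leq cn^{dn}$ for some $c$ and some $d<1$. Bodirsky and Bodor~\cite{BB21} showed that, up to first-order reducts, there are no other examples. Write $\unary$ for the class of unary structures, and $F$, $R$, $\rfin$ for the operations of taking finite covers, first-order reducts, and first-order reducts of finite index. Their main theorem states that
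\[
\kexpp=F(R(\unary))=R(F(\unary))=\rfin(F(\unary^*)),
\]
where $\unary^*$ consists of the unary structures whose finite orbits are singletons. The members of this class are also known as \emph{cellular} structures.

In this article we give a new proof of the full theorem (Theorem~\ref{thm:main}). We assume only the theorem of Ryll-Nardzewski, which translates between structures and groups. Afterwards we reprove two further results of~\cite{BB21}. Every structure in $\kexpp$ has only finitely many first-order reducts, in accordance with a conjecture of Thomas~\cite{Tho91} (Theorem~\ref{thm:thomas}). And the structures of at most exponential growth are the first-order reducts of unary structures (Theorem~\ref{thm:exp}).

\subsection{Earlier proofs}
The proof in~\cite{BB21} starts from Macpherson's theorem that a primitive group which is not highly transitive has growth at least $n!/p(n)$ for a polynomial $p$~\cite{Mac85}. It then determines how highly transitive actions on different orbits can interact. This step invokes the small index property of the symmetric group~\cite{DNT86} and a reconstruction theorem~\cite{PS19}. The converse inclusion is derived from a splitting theorem for finite covers.

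A second proof of the difficult inclusion is contained in work of Bodor, Braunfeld, and Hanson~\cite{BBH25}. They obtain the sharper result that non-cellular structures grow at least as fast as the Bell numbers. Their argument builds on the theory of monadic stability~\cite{BS85}, on Lachlan's classification of the $\omega$-categorical monadically stable structures~\cite{Lac92}, and on theorems of Macpherson~\cite{Mac87} and Simon~\cite{Sim21} about unstable structures.

For hereditary classes in a finite relational signature, the corresponding gap in growth rates is due to Laskowski and Terry~\cite{LT22}, who use the theory of mutual algebraicity. A structure is mutually algebraic if and only if it is weakly minimal and trivial~\cite{Las13}, and Braunfeld and Laskowski~\cite{BL22} proved that the $\omega$-categorical mutually algebraic structures are the cellular ones.

\subsection{The present proof}
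Let $G$ be a group of small orbit growth. As in~\cite{BB21} we consider its finest congruence $\nabla$ with finitely many classes and its coarsest congruence $\Delta$ with finite classes. We show that fixing finitely many points creates nothing new, apart from finitely many exceptions.
\begin{itemize}
\item Every set that is definable with parameters differs from a union of $\nabla$-classes in finitely many points (Lemma~\ref{lem:nabla}).
\item Interalgebraicity over a finite set differs from $\Delta$ in finitely many pairs (Lemma~\ref{lem:delta}).
\end{itemize}
Both statements are proved in the same way. Counting shows that the object in question is almost invariant, and an almost invariant definable set is almost equal to an invariant one. It follows quickly that the group induced on the $\Delta$-classes contains a product of full symmetric groups. There is no reduction to the primitive case, and all orbits are treated at once.

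Several ingredients have earlier sources. The lemma on almost invariant sets is a case of a theorem of Brailovsky, Pasechnik, and Praeger~\cite{BPP95}; we include a proof. Lemma~\ref{lem:count} merges two counting arguments from~\cite{BB21}. The ideas of refining a partition by successive translates, and of choosing parameters that maximise the size of the classes, also occur there; the latter resembles Truss' gauge of an amorphous set~\cite{Tru95}. The proof of Lemma~\ref{lem:acl} contains a version of the exchange argument for strongly minimal sets~\cite{BL71}. Lemmas~\ref{lem:nabla} and~\ref{lem:acl} amount to weak minimality and triviality, so our intermediate goal is the same as in~\cite{LT22,BL22}. What is new here is the direct route to that goal through almost invariance.

\section{Preliminaries}
We mostly use the notation of~\cite{BB21}. All domains are finite or countably infinite. The letters $S$ and $T$ always denote finite sets. We write $D=^*E$, and call $D$ and $E$ \emph{almost equal}, if the symmetric difference $D\sd E$ is finite.

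\subsection{Oligomorphic groups}
A group $G\leq\sym(X)$ is \emph{oligomorphic} if $\oi_n(G)$ is finite for every $n$. Let $G$ be such a group. Then the pointwise stabiliser $G_S$ of a set $S\subseteq X$ is oligomorphic. A subgroup of finite index in $G$ is oligomorphic too, and a point has a finite orbit under this subgroup if and only if it has a finite orbit under $G$.

A set $D\subseteq X^j$ is \emph{$S$-definable} if $G_S$ preserves it, and \emph{definable} if it is $S$-definable for some $S$. If $D$ is $S$-definable and $g\in G$, then the \emph{translate} $gD$ is $gS$-definable.

The \emph{algebraic closure} $\acl(S)$ is the set of points whose $G_S$-orbit is finite. We abbreviate $\acl(S\cup\{x\})$ by $\acl(S,x)$. The set $\acl(S)$ is finite. Its size depends only on the orbit of $S$, and so is bounded in terms of $|S|$. If $x\in\acl(S)$, then $G_{S\cup\{x\}}$ has finite index in $G_S$, and hence $\acl(S,x)=\acl(S)$.

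\subsection{Two congruences}\label{sect:cong}
A \emph{congruence} of $G$ is a $G$-invariant equivalence relation on $X$. For example, the orbits of a normal subgroup are the classes of a congruence. An oligomorphic group has only finitely many congruences, since each is a union of orbits of pairs. So there is a finest congruence $\nabla=\nabla(G)$ with finitely many classes. Next, let
\[
\Delta_S:=\{(x,y)\in X^2\mid y\in\acl(S,x)\text{ and }x\in\acl(S,y)\},
\]
and let $\Delta=\Delta(G):=\Delta_\emptyset$. The condition on $(x,y)$ says that $\acl(S,x)=\acl(S,y)$. Hence $\Delta_S$ is an $S$-definable equivalence relation whose classes have bounded finite size. We have $g\Delta_S=\Delta_{gS}$ for $g\in G$, and $\Delta_S\subseteq\Delta_T$ for $S\subseteq T$. Any two points of $\acl(\emptyset)$ are $\Delta$-equivalent.

If $E\subseteq X^2$ is $G$-invariant and every point occurs in only finitely many pairs of $E$, then $E\subseteq\Delta$ by the definition of $\acl$. In particular, $\Delta$ contains every congruence with finite classes.

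\subsection{Reducts and finite covers}
We give $\sym(X)$ the topology of pointwise convergence. Its closed subgroups are the automorphism groups of the structures with domain $X$. A structure $\fb$ with the same domain as $\fa$ is a \emph{first-order reduct} of $\fa$ if its relations have parameter-free first-order definitions in $\fa$. If $\aut(\fa)$ is oligomorphic, this is equivalent to $\aut(\fa)\leq\aut(\fb)$, by the theorem of Ryll-Nardzewski (see~\cite[Section~7.3]{Hod93}). The reduct has \emph{finite index} if $[\aut(\fb):\aut(\fa)]$ is finite. Structures that are first-order reducts of each other are \emph{interdefinable}, and we do not distinguish between them.

Thus $\unary$ is the class of structures whose automorphism group is $\prod_{i=1}^m\sym(O_i)$ for some partition $O_1,\dots,O_m$ of the domain. Such a structure lies in $\unary^*$ if each $O_i$ is infinite or a singleton.

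Let $\pi\colon X\to Y$ be a surjection whose \emph{fibers} $X_u:=\pi^{-1}(u)$ are finite. A permutation $g$ of $X$ that permutes the fibers induces a permutation $\mu(g)$ of $Y$. A structure $\fa$ on $X$ is a \emph{finite cover} of a structure $\fb$ on $Y$ if, for some such $\pi$, the group $\aut(\fa)$ permutes the fibers and $\mu(\aut(\fa))=\aut(\fb)$.

\begin{lemma}\label{lem:compact}
Let $G\leq\sym(X)$ be a closed group that permutes the fibers of $\pi$. Let $g_1,g_2,\ldots\in G$ be such that $\mu(g_n)$ converges to $\sigma\in\sym(Y)$. Then a subsequence of $(g_n)$ converges to some $g\in G$ with $\mu(g)=\sigma$. In particular, $\mu(G)$ is closed.
\end{lemma}
\begin{proof}
For each $u\in Y$ and all large $n$, the restriction of $g_n$ to $X_u$ is one of the finitely many bijections $X_u\to X_{\sigma(u)}$. By diagonalisation, there is a subsequence along which each of these restrictions is eventually constant. Its limit is a permutation that induces $\sigma$, and it lies in $G$ because $G$ is closed.
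\end{proof}

\subsection{Almost invariant sets}
A set whose translates all differ from it in boundedly many points is almost equal to an invariant set~\cite{BPP95}; see also~\cite{Cor13}. For definable sets the uniform bound is automatic. The following proof is a discrete form of the familiar circumcentre argument.

\begin{lemma}\label{lem:almost}
Let $G\leq\sym(X)$ be oligomorphic, and let $D\subseteq X^j$ be a definable set with $gD=^*D$ for all $g\in G$. Then $D$ is almost equal to a $G$-invariant set.
\end{lemma}
\begin{proof}
For $E\subseteq X^j$ put $\rho(E):=\sup_{g\in G}|E\sd gD|$. Let $D$ be $S$-definable, and let the tuple $s$ enumerate $S$. The finite number $|D\sd gD|$ depends only on the orbit of the tuple $(s,gs)$, so $\rho(D)$ is finite. Let $r$ be the least value of $\rho$, and let $\mathcal M$ be the family of all sets $E$ with $\rho(E)=r$. The group $G$ permutes $\mathcal M$, and every member of $\mathcal M$ is almost equal to $D$. So if $\mathcal M$ is finite, then $\bigcup\mathcal M$ is the required set.

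Suppose that $\mathcal M$ is infinite. Then there are pairwise distinct $E_1,E_2,\ldots\in\mathcal M$ whose characteristic functions converge pointwise to that of a set $E$. For each $g\in G$, every finite subset of $E\sd gD$ is contained in $E_n\sd gD$ for all large $n$. Hence $\rho(E)\leq r$, and by the minimality of $r$ there is a $g\in G$ with $|E\sd gD|=r$. For this $g$ and all large $n$ we get $E\sd gD=E_n\sd gD$, that is, $E_n=E$. This is a contradiction.
\end{proof}

\section{Orbit Growth of Finite Covers of Unary Structures}
In this section we prove the easy inclusions of the main theorem.

\begin{lemma}\label{lem:upper}
$F(R(\unary))\subseteq R(F(\unary))\subseteq\kexpp$.
\end{lemma}
\begin{proof}
Let $\fa$ be a finite cover of $\fb$ via $\pi$, where $\aut(\fb)$ contains $P:=\prod_{i=1}^m\sym(O_i)$. Expand $\fa$ by the unary relations $\pi^{-1}(O_i)$. The automorphism group of the expansion induces exactly $P$. This proves the first inclusion.

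Taking reducts does not increase $\oi_n$. So for the second inclusion it suffices to bound $\oi_n(\fa)$ when $\aut(\fb)=P$. Fibers over the same $O_i$ have the same size; let $k$ be the largest size of a fiber. Given an injective tuple $x=(x_1,\dots,x_n)$, let $f(j)$ be the least $j'$ with $\pi(x_{j'})=\pi(x_j)$. The map $f$ has at least $n/k$ fixed points, so there are at most $2^nn^{n-n/k}$ possibilities for it. The $P$-orbit of $\pi(x)$ is determined by $f$ and by the sets $O_i$ that contain the entries of $\pi(x)$. An $n$-tuple has at most $k^n$ preimages under $\pi$, so at most $k^n$ orbits of $\aut(\fa)$ lie over each $P$-orbit. Therefore
\[
\oi_n(\fa)\leq(2mk)^n\,n^{(1-1/k)n},
\]
which is $O(n^{dn})$ for every $d>1-1/k$.
\end{proof}

\section{Groups with Small Orbit Growth}\label{sect:small}
In this section we prove the remaining inclusions. Throughout, $G\leq\sym(X)$ is a group with $\oi_n(G)\leq cn^{dn}$ for all $n\geq1$, where $d<1$. We may assume that $d>0$.

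\subsection{A counting argument}
The following lemma is the only place where we need more than the oligomorphicity of $G$.

\begin{lemma}\label{lem:count}
Let $r$ and $k$ be positive integers. Suppose that for infinitely many $n$ there is a set $S$ with $|S|\leq rn$ such that $X\setminus S$ contains $n$ pairwise disjoint $S$-definable sets with at least $k$ elements each. Then $k\leq rd/(1-d)$.
\end{lemma}
\begin{proof}
Let $D_1,\dots,D_n$ be these sets. Form a $k\times n$ matrix whose $i$-th column consists of $k$ distinct elements of $D_i$. Permute the entries within each row, and write the rows one after the other behind a fixed enumeration of $S$. This yields $(n!)^k$ injective tuples of a common length, which is at most $(r+k)n$. An element of $G$ that maps one of them to another lies in $G_S$ and thus preserves every $D_i$, so the two tuples are equal. Hence
\[
(n!)^k\leq c\bigl((r+k)n\bigr)^{d(r+k)n}.
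\]
Take logarithms, divide by $n\log n$, and let $n$ tend to infinity. This gives $k\leq d(r+k)$.
\end{proof}

\subsection{Definable sets}

\begin{lemma}\label{lem:nabla}
Every definable set $D\subseteq X$ is almost equal to a union of $\nabla$-classes.
\end{lemma}
\begin{proof}
Let $D$ be $S$-definable with $S\neq\emptyset$. We claim that $D$ has only finitely many translates up to almost equality. Suppose not. Any translates $g_1D,\dots,g_nD$ cut $X$ into finitely many \emph{cells}, the atoms of the Boolean algebra that they generate. Some further translate is not almost equal to any union of cells, so it splits a cell into two infinite parts. Adding this translate increases the number of infinite cells. Hence for every $n$ we can choose $g_1,\dots,g_n$ so that there are at least $n$ infinite cells. These cells are $T$-definable for $T:=g_1S\cup\dots\cup g_nS$, and remain so when the points of $T$ are removed. Thus Lemma~\ref{lem:count} applies with $r=|S|$ and with every $k$, which is absurd.

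So $G$ acts on the finite set of $=^*$-classes of translates of $D$. The kernel $N$ of this action is a normal subgroup of finite index. By Lemma~\ref{lem:almost}, applied to $N$, the set $D$ is almost equal to a union of $N$-orbits. The $N$-orbits form a congruence of $G$ with finitely many classes, so each of them is a union of $\nabla$-classes.
\end{proof}

\subsection{Algebraic closure}
We now apply the same two tools to binary relations.

\begin{lemma}\label{lem:delta}
$\Delta_S=^*\Delta$ for every finite $S\subseteq X$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_l$ be the infinite $\nabla$-classes. Sorting the points by the size of their $\Delta_S$-class partitions $X$ into finitely many definable sets. So by Lemma~\ref{lem:nabla} there are numbers $k_i(S)$ such that all but finitely many points of $C_i$ have a $\Delta_S$-class of size $k_i(S)$.

These numbers are bounded independently of $S$. Indeed, suppose that $k_i(S)\geq2$, and let $n\geq|S|$. Choose $n$ classes of $\Delta_S$ that have size $k_i(S)$ and avoid $S$, and add one point from each of them to $S$. The enlarged set has at most $2n$ points, and the rest of each chosen class is definable over it. Lemma~\ref{lem:count} gives $k_i(S)-1\leq 2d/(1-d)$.

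Choose $T$ so that $\sum_ik_i(T)$ is maximal. For finite $T'\supseteq T$ we have $\Delta_T\subseteq\Delta_{T'}$, so maximality forces $k_i(T')=k_i(T)$ for all $i$. Then all but finitely many points have the same class in both relations. As the classes are finite, $\Delta_{T'}=^*\Delta_T$. Every $g\in G$ permutes $C_1,\dots,C_l$, so $gT$ attains the maximum as well. Hence
\[
g\Delta_T=\Delta_{gT}=^*\Delta_{T\cup gT}=^*\Delta_T.
\]
By Lemma~\ref{lem:almost}, $\Delta_T$ is almost equal to a $G$-invariant relation $E$. Every point occurs in only finitely many pairs of $E$, so $E\subseteq\Delta$ (Section~\ref{sect:cong}). For arbitrary $S$ we conclude that
\[
\Delta\subseteq\Delta_S\subseteq\Delta_{S\cup T}=^*\Delta_T=^*E\subseteq\Delta. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:acl}
For every finite $S\subseteq X$, each point of $\acl(S)\setminus\acl(\emptyset)$ is $\Delta$-equivalent to a point of $S$.
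\end{lemma}
\begin{proof}
By induction on $|S|$ it suffices to show that $y\in\acl(S,x)\setminus\acl(S)$ implies $(x,y)\in\Delta$.

We first show that $x\in\acl(S,y)$. For $z\in X$ consider the $(S\cup\{z\})$-definable set $D_z:=\{w\mid z\in\acl(S,w)\}$. We have $x\in D_y$. So if $x\notin\acl(S,y)$, then $D_y$ is infinite, and so is $D_z$ for each of the infinitely many $z$ in the $G_S$-orbit of $y$. By Lemma~\ref{lem:nabla} and the pigeonhole principle, there is an infinite $\nabla$-class $C$ such that $C\setminus D_z$ is finite for infinitely many $z$. For any $n$ such points $z$, the sets $D_z$ have a common element $w$, and then $|\acl(S,w)|\geq n$. This is impossible for large $n$.

Thus $(x,y)\in\Delta_S$. The $G_S$-orbit of $(x,y)$ is contained in $\Delta_S$, and it is infinite because $y\notin\acl(S)$. By Lemma~\ref{lem:delta} it meets $\Delta$. Since $\Delta$ is $G$-invariant, $(x,y)\in\Delta$.
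\end{proof}

\subsection{The classification}\label{sect:class}
Let $\pi\colon X\to Y:=X/\Delta$ be the factor map. Let $H$ be the kernel of the action of $G$ on the set of $\nabla$-classes, a normal subgroup of finite index. The orbits of $H$ form a congruence of $G$ that has finitely many classes and is contained in $\nabla$. So they are exactly the $\nabla$-classes, and their images under $\pi$ are the orbits $O_1,\dots,O_m$ of $\mu(H)$. The union of the finite $\nabla$-classes is $\acl(\emptyset)$, on which $\pi$ is constant. Hence each $O_i$ is infinite or a singleton.

\begin{proposition}\label{prop:sym}
If $G$ is closed, then $\mu(H)=\prod_{i=1}^m\sym(O_i)$.
\end{proposition}
\begin{proof}
Let $U\subseteq Y$ be finite and let $u,v\in O_i\setminus U$ be distinct. We claim that some element of $\mu(H)$ fixes $U$ pointwise and maps $u$ to $v$. We have $O_i=\pi(C)$ for an infinite $\nabla$-class $C$. Pick $x,y\in C$ with $\pi(x)=u$ and $\pi(y)=v$, and put $S:=\pi^{-1}(U)$. By Lemma~\ref{lem:acl} neither $x$ nor $y$ lies in $\acl(S)$. As $H_S$ has finite index in $G_S$, the $H_S$-orbits of $x$ and $y$ are infinite subsets of $C$. They are definable, because $G_{S\cup T}\leq H_S$ whenever $T$ meets every $\nabla$-class. By Lemma~\ref{lem:nabla} both orbits are cofinite in $C$, so they coincide. This proves the claim.

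Now let $\sigma\in\prod_i\sym(O_i)$. Suppose that $\tau\in\mu(H)$ agrees with $\sigma$ on a finite set $W$, and let $w\notin W$. If $\tau(w)\neq\sigma(w)$, then the claim for $U=\sigma(W)$ allows us to correct $\tau$ at $w$ without changing it on $W$. By induction, $\sigma$ lies in the closure of $\mu(H)$. Since $H$ is closed, so is $\mu(H)$ (Lemma~\ref{lem:compact}).
\end{proof}

\begin{theorem}[Bodirsky and Bodor]\label{thm:main}
\[
\kexpp=F(R(\unary))=R(F(\unary))=F(\rfin(\unary^*))=\rfin(F(\unary^*)).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:upper} the last four classes are contained in $\kexpp$. Conversely, let $\fa\in\kexpp$ and $G:=\aut(\fa)$. By Proposition~\ref{prop:sym}, $\mu(H)$ is the automorphism group of a structure $\fb\in\unary^*$. The expansion of $\fa$ by the $\nabla$-classes as unary relations has automorphism group $H$, so it is a finite cover of $\fb$. Hence $\fa\in\rfin(F(\unary^*))\subseteq R(F(\unary))$.

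The group $\mu(G)$ is closed by Lemma~\ref{lem:compact} and contains $\mu(H)$ with finite index. So it is the automorphism group of a finite index reduct of $\fb$, and $\fa$ is a finite cover of this reduct. Hence $\fa\in F(\rfin(\unary^*))\subseteq F(R(\unary))$.
\end{proof}

\section{Splitting and Thomas' Conjecture}
In this section we show that structures in $\kexpp$ have finitely many first-order reducts. In~\cite{BB21} this is proved by classifying covering reducts and applying Ramsey theory. We bound the arity of the relations that are needed instead.

\subsection{Splitting of finite covers}
Let $\pi\colon X\to Y$ be a surjection with finite fibers, and let $H\leq\sym(X)$ be a closed group that permutes the fibers. Assume that $\mu(H)=P:=\prod_{i=1}^m\sym(O_i)$, where each $O_i$ is infinite or a singleton. If a permutation $h$ preserves the fiber $X_v$, then $h^{(v)}$ denotes the permutation that agrees with $h$ on $X_v$ and fixes all other points. The use of powers, commutators, and limits in this section is adapted from~\cite{BB21}.

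\begin{lemma}\label{lem:swap}
Let $u,v\in O_i$ be distinct.
\begin{enumerate}
\item If $h\in H$ preserves $X_u$ and $X_v$ and fixes all other points, then $h^{(v)}\in H$.
\item Some involution in $H$ exchanges $X_u$ and $X_v$ and fixes all other points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:=k!$, where $k$ is the largest size of a fiber. Given a finite set $U\subseteq Y\setminus\{u,v\}$, choose a cycle of length $2q$ in $O_i\setminus U$ on which $u$ and $v$ are opposite, and let $g\in H$ induce it. Then $g^q$ exchanges $X_u$ and $X_v$ and fixes $\pi^{-1}(U)$ pointwise. Let $U$ increase to $Y\setminus\{u,v\}$. Lemma~\ref{lem:compact} yields an element $t_{uv}\in H$ that exchanges $X_u$ and $X_v$ and fixes all other points.

(1) For $w\in O_i\setminus\{u,v\}$, the permutation $t_{uw}ht_{uw}^{-1}$ agrees with $h$ on $X_v$ and fixes all points outside $X_v\cup X_w$. Along a sequence of distinct points $w$, these permutations converge to $h^{(v)}$.

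(2) Put $t:=t_{uv}$. By (1) we have $t\circ(t^{-2})^{(v)}\in H$. This permutation acts as $t$ on $X_u$, as $t^{-1}$ on $X_v$, and trivially elsewhere.
\end{proof}

In the terminology of~\cite{BB21}, the next statement says that finite covers of structures in $\unary^*$ are strongly split.

\begin{proposition}\label{prop:split}
Each set $\pi^{-1}(O_i)$ can be identified with a product $Z_i\times O_i$, with $\pi$ as the second projection, in such a way that $H$ contains the permutation $\hat\sigma\colon(z,u)\mapsto(z,\sigma(u))$ for every $\sigma\in P$.
\end{proposition}
\begin{proof}
Fix $u_i\in O_i$, put $Z_i:=X_{u_i}$, and identify $z\in Z_i$ with $(z,u_i)$. For $v\in O_i\setminus\{u_i\}$ take an involution $t$ for $u_i$ and $v$ as in Lemma~\ref{lem:swap}~(2), and identify $t(z)$ with $(z,v)$. Then $t=\hat\sigma$ for the transposition $\sigma=(u_i\,v)$. These transpositions generate a dense subgroup of $P$. The statement follows because $\sigma\mapsto\hat\sigma$ is a continuous homomorphism and $H$ is closed.
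\end{proof}

\subsection{Counting first-order reducts}

\begin{lemma}\label{lem:arity}
Let $G\leq\sym(X)$ be the automorphism group of a structure in $\kexpp$. Suppose that the classes of $\Delta(G)$ have at most $k$ elements and that $\nabla(G)$ has at most $l$ classes. Put $r:=k(l+1)$. Then $G$ contains every permutation of $X$ that preserves all orbits of $G$ on $X^r$.
\end{lemma}
\begin{proof}
Let $G^*\geq G$ be the group of these permutations. On any set of at most $r$ points, each element of $G^*$ agrees with an element of $G$. As $r\geq2$, the group $G^*$ preserves $\Delta$ and $\nabla$. Let $\pi$ and $H$ be as in Section~\ref{sect:class}, and apply Proposition~\ref{prop:split}. Pick $u_i\in O_i$ and put $T:=X_{u_1}\cup\dots\cup X_{u_m}$. Then $|T|\leq kl$, and $T$ meets every $\nabla$-class.

If $f\in G^*$ fixes $T$ pointwise, then $f$ preserves each $\nabla$-class, so $\sigma:=\mu(f)\in P$. In this case put $f^\circ:=\hat\sigma^{-1}f\in Hf$. The permutation $f^\circ$ preserves every fiber, and it agrees with $f$ on each fiber that $f$ preserves.

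Let $g\in G^*$. After multiplying $g$ by an element of $G$, we may assume that it fixes $T$ pointwise. After replacing $g$ by $g^\circ$, we may also assume that it preserves every fiber. Then $g$ is a limit of finite products of permutations $g^{(v)}$, where $v\in O_i\setminus\{u_i\}$ for some $i$. So it suffices to show that each such $g^{(v)}$ lies in $G$.

Choose $f\in G$ that agrees with $g$ on $T\cup X_v$. Then $f\in H$, and after replacing $f$ by $f^\circ$ we may assume that $f$ preserves every fiber. Let $t:=\hat\tau$ for $\tau=(u_i\,v)$. The element $ftf^{-1}t\in H$ preserves every fiber and fixes all points outside $X_{u_i}\cup X_v$. It agrees with $g$ on $X_v$, since $f$ fixes $X_{u_i}$ pointwise. By Lemma~\ref{lem:swap}~(1), $g^{(v)}\in H$.
\end{proof}

\begin{theorem}[Bodirsky and Bodor]\label{thm:thomas}
Up to interdefinability, a structure $\fa\in\kexpp$ has only finitely many first-order reducts.
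\end{theorem}
\begin{proof}
Let $G:=\aut(\fa)$, and choose $k$, $l$, and $r$ for $G$ as in Lemma~\ref{lem:arity}. Let $\fb$ be a first-order reduct of $\fa$, so $\fb\in\kexpp$, and let $G':=\aut(\fb)$. Every congruence of $G'$ is a congruence of $G$. Hence $\Delta(G')\subseteq\Delta(G)$ and $\nabla(G')\supseteq\nabla(G)$, and the lemma applies to $G'$ with the same $r$. So $G'$ is determined by its partition of $X^r$ into orbits. This partition is one of the finitely many coarsenings of the partition into $G$-orbits.
\end{proof}

\section{Exponential Orbit Growth}
Let $\kexp$ be the class of structures $\fa$ with $\oi_n(\fa)\leq c^n$ for some $c$.

\begin{theorem}[Bodirsky and Bodor]\label{thm:exp}
$\kexp=R(\unary)$.
\end{theorem}
\begin{proof}
A unary structure with $m$ orbits has growth at most $m^n$, and so do its reducts. Conversely, let $\fa\in\kexp$. Then Section~\ref{sect:small} applies to $G:=\aut(\fa)$ with $d=1/3$. Suppose that infinitely many $\Delta$-classes have at least two elements. Taking for $S$ one point from each of $n$ such classes, we can apply Lemma~\ref{lem:count} with $r=k=1$ and get $1\leq1/2$, a contradiction. Hence all fibers over the infinite sets $O_i$ are singletons. The group $\{\hat\sigma\mid\sigma\in P\}\leq G$ from Proposition~\ref{prop:split} is then the automorphism group of a unary structure.
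\end{proof}

\section{Conclusion and Open Problems}
The classification of $\kexpp$ follows from oligomorphicity together with one consequence of the growth bound: for fixed $r$, a set of $rn$ parameters cannot define $n$ disjoint large sets when $n$ is large (Lemma~\ref{lem:count}). This count is too coarse to give the Bell numbers as a lower bound for the structures outside $\kexpp$, which is the sharper result of~\cite{BBH25}. Can that bound be proved by the present method? One can also ask for an elementary proof of the next gap in~\cite{BBH25}, which separates the monadically stable structures from those of growth at least $n!/p(n)$.

\end{document}
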